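\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathcal{S}}

\begin{document}

\title{A proof of Pachter's conjecture on spiders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $(n,k)$ spider is the $2n\times2n$ square with $k$ cells removed from each end of each diagonal. Pachter conjectured in 1997 that for $k\le n/2$ its number of domino tilings is $2^{n+k(2k-1)}$ times an odd number. The general divisibility theorems for tilings only give exponents that are linear in $n$. We prove the conjecture, and show that the odd factor is a perfect square. Ciucu's factorization theorem and a reflection identity reduce the problem to a determinant, which we evaluate $2$-adically. We also determine the exact power of $2$ in Pachter's step diagonal conjecture, and settle the last open part of Problem 30 on Propp's 1999 list.
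\end{abstract}

\maketitle

\section{Introduction}

Let $Q_n$ be the square of side $2n$, with cells $(x,y)$, $1\le x,y\le 2n$. For $0\le k\le n$, the {\it spider} $\Sp_{n,k}$ is obtained from $Q_n$ by deleting, at each of the four corners, the first $k$ cells of the diagonal that starts there (see the picture on the left in Figure \ref{fig}).

\begin{figure}[t]
\centerline{
\begin{tikzpicture}[scale=0.34]
\foreach \i in {1,2}{
\fill (\i-1,\i-1) rectangle +(1,1);
\fill (10-\i,\i-1) rectangle +(1,1);
\fill (\i-1,10-\i) rectangle +(1,1);
\fill (10-\i,10-\i) rectangle +(1,1);}
\draw (0,0) grid (10,10);
\end{tikzpicture}
\hfill
\begin{tikzpicture}[scale=0.34]
\draw (0,0) grid (10,10);
\foreach \i in {1,...,5}{\draw[thick,fill=gray!50] (\i-1,\i-1) rectangle +(2,1);}
\end{tikzpicture}
\hfill
\begin{tikzpicture}[scale=0.8]
\foreach \z in {0,...,3}{\draw (-\z-0.5,\z)--(\z+0.5,\z);}
\foreach \x in {0,1,2}{\draw (\x+0.5,\x)--(\x+0.5,3); \draw (-\x-0.5,\x)--(-\x-0.5,3);}
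\foreach \j in {0,...,6}{\draw (-\j/2,\j/2-0.5)--(3.5-\j,3); \draw (\j/2,\j/2-0.5)--(\j-3.5,3);}
\end{tikzpicture}}
\caption{{\it Left.} The spider $\Sp_{5,2}$. {\it Center.} The step diagonal of $Q_5$. {\it Right.} The graph $T_8$; every crossing is a vertex.}
\label{fig}
\end{figure}

Pachter conjectured \cite{Pac} that\footnote{ We identify a region with its planar dual graph. $\M(G)$ denotes the number of perfect matchings of $G$, so for a region it is the number of domino tilings.}
\begin{equation}
\M(\Sp_{n,k})=2^{n+k(2k-1)}\cdot(\text{an odd number}),\qquad 0\le k\le n/2.
\label{conj}
\end{equation}
The two ends of this range are classical. For $k=0$ we have the fact that $\M(Q_n)$ is $2^n$ times an odd square (see \cite{JSZ}, and \cite{Pac} for a combinatorial proof). For $k=n/2$, discarding the forced dominoes leaves the Aztec diamond of order $n$, which has $2^{n(n+1)/2}$ tilings \cite{EKLP}. Larger values of $k$ lead in the same way to smaller Aztec diamonds.

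In between no product formula is known, and the general methods fall well short of \eqref{conj}. Ciucu's factorization theorem \cite{Ciu} shows that $\M(\Sp_{n,k})$ is $2^{n-k}$ times a square. Tenner's results \cite{Ten} decide the parity of the number of tilings for many regions. Barkley and Liu \cite{BL} bound the power of $2$ from below by the nullity modulo $2$ of an adjacency matrix, but for a spider this nullity is $O(n)$, while the exponent in \eqref{conj} can be of order $n^2$. We are not aware of an earlier proof of \eqref{conj}.

\begin{theo}\label{main}
For $0\le k\le n/2$ we have $\M(\Sp_{n,k})=2^{n+k(2k-1)}r^2$, where $r$ is an odd integer.
\end{theo}

One step of our proof resembles the way Byun and Ciucu \cite{BC} count the tilings of Aztec triangles. They complete an almost symmetric graph to a symmetric one, apply the factorization theorem to it and to a companion graph, and cancel the half that the two have in common. This turns a ratio of tiling counts for half regions into a ratio for whole regions. We use a reflection identity for inverse Kasteleyn matrices, a special case of which follows from their trick, to compare half of the spider with half of the square. The comparison can then be carried out in the whole square, where the variables separate.

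Two other questions of the same period yield to reflection arguments. The {\it step diagonal} of $Q_n$ consists of the dominoes $e_i=\{(i,i),(i+1,i)\}$, $1\le i\le n$. Pachter \cite{Pac} conjectured that removing any of them lowers the exponent of $2$ in $\M(Q_n)$ by exactly the number removed. The lower bound follows from \cite{BL}, and we prove the exact statement.

\begin{theo}\label{step}
Let $I\subseteq\{1,\dots,n\}$. The number of tilings of $Q_n$ that contain all the dominoes $e_i$, $i\in I$, is $2^{n-|I|}$ times an odd number. The same holds for the number of tilings that contain none of them.
\end{theo}

Next, draw both diagonals in every cell of the square grid, with a new vertex where they cross. Let $T_n$ be the part of this graph lying in an isosceles right triangle whose hypotenuse is a horizontal segment through $n$ grid points (see the picture on the right in Figure \ref{fig}). Problem 30 of Propp \cite{Pro}, due to Blum, asks one to show that $\M(T_n)$ is divisible by $3$, is odd for $n\equiv3\pmod 4$, and contains $2$ to the exact power $n/4$ for $n\equiv0\pmod4$. Dunkelberg \cite{Dun} recently proved all of this except that no higher power of $2$ occurs in the last case, which he checked for $n\le100$ and left open.

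\begin{theo}\label{blum}
For all $k\ge1$, $\M(T_{4k})$ is $2^k$ times an odd number.
\end{theo}

\section{The proof}

Theorem \ref{main} will follow from two results. The first is a special case of the factorization theorem \cite{Ciu}.

\begin{theo}[Ciucu]\label{fact}
Let $G$ be a plane bipartite graph that is symmetric about a line $\ell$, with no edge crossing $\ell$ or lying along it. Suppose that $\ell$ contains $2w$ vertices, all of the same color, and number them in their order along $\ell$. Let $G^+$ be induced by the vertices on one side of $\ell$ and the odd-numbered vertices of $\ell$, and let $G^-$ be induced by all the other vertices. Then $\M(G)=2^w\M(G^+)\M(G^-)$.
\end{theo}

The second concerns certain trigonometric sums. Set $m=2n+1$, $\theta_l=l\pi/m$ and $\eta_l=2\cos\theta_l$. Define polynomials in $\eta$ by $E_0=F_0=0$, $E_1=F_1=1$ and
\[
E_{i+1}=\eta E_i-E_{i-1},\qquad F_{i+1}=\eta F_i+F_{i-1}.
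\]
Then $\sin i\theta=E_i(2\cos\theta)\sin\theta$, and $F_m$ is an even polynomial that is positive on the real line. For a polynomial $f(Y)$ put
\begin{equation}
L(f)=\frac4m\sum_{l=1}^n\frac{\sin^2\theta_l}{F_m(\eta_l)}\,f(\eta_l^2),\qquad \mu_t=L(Y^t).
\label{L}
\end{equation}

\begin{theo}\label{mom}
For $0\le t\le n-2$, the number $\mu_t/2^t$ is a rational number with odd denominator, and it is congruent modulo $2$ to the Catalan number $C_t=\frac1{t+1}\binom{2t}t$.
\end{theo}

We prove Theorem \ref{mom} in Section 3.

Color $(x,y)$ black if $x+y$ is even and white otherwise, and write $d_i=(i,i)$. Let $G$ be an induced subgraph of the grid. If $g$ is a function on the white cells of $G$, extended by zero outside $G$, define $K_Gg$ on the black cells of $G$ by
\[
(K_Gg)(x,y)=g(x+1,y)-g(x-1,y)+g(x,y+1)+g(x,y-1).
\]
The four signs around each unit square multiply to $-1$. By Kasteleyn's theorem \cite{Kas}, $\M(G)=|\det K_G|$ provided $G$ is balanced and no cycle of $G$ surrounds a cell missing from $G$. The last condition holds for all regions in this section, since each missing cell is joined to the exterior by a chain of missing cells in which consecutive ones touch. Write $K=K_{Q_n}$, and let $g_i$ be the solution of $Kg_i=\delta_{d_i}$.

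Let $H^1$ be the region consisting of the cells of $Q_n$ with $x>y$ and the cells $d_i$ with $i$ odd. Define $H^0$ in the same way, with $i$ even. These two regions are congruent, so Theorem \ref{fact} gives
\begin{equation}
\M(Q_n)=2^n\M(H^1)^2.
\label{square}
\end{equation}
By the case $k=0$ of \eqref{conj}, the number $\M(H^0)=\M(H^1)$ is odd.

The cancellation trick of \cite{BC} applies here as follows. Let $w$ be a white cell on the bottom side of $Q_n$. The graph $Q_n-d_1-w$ is almost symmetric. Join a new vertex on the diagonal to $w$ and to its mirror image in $Q_n-d_1$. This gives a symmetric graph with $2\M(Q_n-d_1-w)$ matchings, whose upper half in Theorem \ref{fact} is the same as that of $Q_n$. Dividing by \eqref{square} cancels this half, and leaves
\[
\frac{\M(H^1-d_1-w)}{\M(H^1)}=2\,\frac{\M(Q_n-d_1-w)}{\M(Q_n)}.
\]
Up to sign, these ratios are entries of inverse Kasteleyn matrices. We need the identity for all $d_i$ and $w$, and with its signs.

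\begin{lem}\label{cancel}
Let $H$ be the one of $H^0$, $H^1$ that contains $d_i$. Then $K_H^{-1}(w,d_i)=2g_i(w)$ for every white cell $w$ of $H$. Moreover, for all white cells $(x,y)$,
\begin{equation}
g_i(y,x)=(-1)^{i+(x+y-1)/2}g_i(x,y).
\label{mirror}
\end{equation}
\end{lem}

\begin{proof}
If $g^*(x,y)=(-1)^{(x+y-1)/2}g(y,x)$, then $(Kg^*)(x,y)=(-1)^{(x+y)/2}(Kg)(y,x)$. Hence $g_i^*=(-1)^ig_i$, which is \eqref{mirror}. By \eqref{mirror}, the equation $Kg_i=\delta_{d_i}$ at $d_j$ becomes
\[
\bigl(1+(-1)^{i+j}\bigr)\bigl(g_i(j+1,j)+g_i(j,j-1)\bigr)=\delta_{ij}.
\]
For $j\equiv i\pmod2$ this says that the restriction $g$ of $2g_i$ to $H$ satisfies $(K_Hg)(d_j)=\delta_{ij}$. At the black cells below the diagonal, $K_H$ and $K$ give the same equation. Thus $K_Hg=\delta_{d_i}$.
\end{proof}

{\it Proof of Theorem \ref{main}.}
Let $H_k=H^1\cap\Sp_{n,k}$. Apply Theorem \ref{fact} to $\Sp_{n,k}$, which has $2n-2k$ cells on the diagonal $x=y$. One half is $H_k$, and the other is its rotation by $180^\circ$. Hence
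\begin{equation}
\M(\Sp_{n,k})=2^{n-k}\M(H_k)^2.
\label{half}
\end{equation}
The region $H_k$ is obtained from $H^1$ by deleting the white cells $w_j=(m-j,j)$, $1\le j\le k$, and the black cells $d_{i'}$, $1\le i\le k$, where $i'=i$ for odd $i$ and $i'=m-i$ for even $i$. Jacobi's theorem on complementary minors and Lemma \ref{cancel} give
\begin{equation}
\frac{\M(H_k)}{\M(H^1)}=2^k\Bigl|\det_{1\le i,j\le k}\bigl(g_{i'}(w_j)\bigr)\Bigr|.
\label{ratio}
\end{equation}
The right hand side involves only the whole square.

To compute it, expand in the functions $y\mapsto\sin y\theta_l$, $1\le l\le 2n$. We get
\[
g_i(x,y)=\frac2m\sum_{l=1}^{2n}\sin(i\theta_l)\sin(y\theta_l)\,v_l(x),
\]
where $v_l(x+1)-v_l(x-1)+\eta_lv_l(x)=\delta_{xi}$ and $v_l(0)=v_l(m)=0$. The identity $F_m=F_{i+1}F_{m-i}+F_iF_{m-i-1}$ shows that the solution is
\[
v_l(x)=\frac{F_iF_{m-x}}{F_m}\quad(x\ge i),\qquad
v_l(x)=(-1)^{i-x}\frac{F_xF_{m-i}}{F_m}\quad(x\le i),
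\]
with all polynomials evaluated at $\eta_l$. The product $E_iF_i$ is an even polynomial in $\eta$, so we can write $E_iF_i=p_i(\eta^2)$. Pairing the terms $l$ and $m-l$, we obtain
\begin{equation}
g_i(w_j)=L(p_ip_j),\qquad 1\le i,j\le n.
\label{green}
\end{equation}

The other end of the diagonal is reached by the rotation. If $\tilde g(x,y)=(-1)^xg(m-x,m-y)$, then $(K\tilde g)(x,y)=(-1)^x(Kg)(m-x,m-y)$. Therefore $\tilde g_i=(-1)^{m-i}g_{m-i}$, and by \eqref{mirror}
\[
g_{m-i}(w_j)=(-1)^{i+j}g_i(j,m-j)=(-1)^{n+j}g_i(w_j).
\]
So, after changing the signs of some rows, the matrix in \eqref{ratio} has entries $(-1)^{(i-1)(j-1)}L(p_ip_j)$.

The polynomial $p_i$ has integer coefficients and is monic of degree $i-1$. The substitution $\eta\mapsto\sqrt{-1}\,\eta$ interchanges $E_i$ and $F_i$, multiplying each by $(\sqrt{-1})^{i-1}$, so $p_i(-Y)=(-1)^{i-1}p_i(Y)$. We can therefore replace each $p_i$ by $Y^{i-1}$ using unitriangular row and column operations that only combine indices of equal parity. Such operations respect the signs $(-1)^{(i-1)(j-1)}$. Together with \eqref{half} and \eqref{ratio}, this gives, for all $0\le k\le n$,
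\begin{equation}
\M(\Sp_{n,k})=2^{n+k}\,\M(H^1)^2\Bigl(\det_{0\le a,b<k}\bigl((-1)^{ab}\mu_{a+b}\bigr)\Bigr)^2.
\label{formula}
\end{equation}

Now let $k\le n/2$. Then $a+b\le n-2$ throughout the determinant, and Theorem \ref{mom} applies to every entry. Take out $2^a$ from row $a$ and $2^b$ from column $b$, a total of $2^{k(k-1)}$. The remaining determinant is congruent modulo $2$ to the Hankel determinant $\det_{0\le a,b<k}(C_{a+b})$, which is well known to equal $1$. Since $\M(H^1)$ is odd, \eqref{formula} shows that $\M(\Sp_{n,k})$ is $2^{n+k+2k(k-1)}$ times the square of a rational number $r$ with odd numerator and denominator. As $\M(\Sp_{n,k})$ is an integer, so is $r$.
$\hfill\square$

\medskip
For example, for $n=4$ we have $\M(H^1)=901$ and $(\mu_0,\mu_1,\mu_2)=(169,30,16)/901$. Formula \eqref{formula} gives $\M(\Sp_{4,1})=2^5\cdot169^2$ and $\M(\Sp_{4,2})=2^{10}$, the latter in agreement with the Aztec diamond theorem.

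\section{Proof of Theorem \ref{mom}}

The $\mu_t$ with $t<n$ are rational, because by \eqref{green} they are integer combinations of the entries $g_i(w_1)$ of $K^{-1}$. Let
\[
\Phi(Y)=\sum_{i=0}^n\binom{n+i}{2i}Y^i,\qquad P(Y)=(-1)^n\Phi(-Y).
\]
The standard formulas for Fibonacci and Chebyshev polynomials state that $F_m(\eta)=\Phi(\eta^2)$, $E_m(\eta)=P(\eta^2)$ and
\begin{equation}
\tau^m+\tau^{-m}=(\tau+\tau^{-1})\,\Phi\bigl((\tau-\tau^{-1})^2\bigr)\qquad(\tau\ne0).
\label{binet}
\end{equation}
The roots of $P$ are the distinct numbers $Y_l=\eta_l^2$, $1\le l\le n$. Since $P$ is monic with constant term $\pm1$, they are algebraic units. Differentiating $P(4\cos^2\theta)=\sin m\theta/\sin\theta$ at $\theta_l$ gives $\frac4m\sin^2\theta_l=(-1)^{l+1}/(\eta_lP'(Y_l))$. Thus
\begin{equation}
\mu_t=-\sum_{l=1}^n\frac{Y_l^t}{P'(Y_l)}\cdot\frac{(-1)^l}{\eta_l\Phi(Y_l)}.
\label{nodes}
\end{equation}

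We show that the last factor is the value at $2/Y_l$ of a single $2$-adically convergent series, the same for all $l$. Let $C(u)=\sum_{t\ge0}C_tu^t$, and define
\begin{equation}
\kappa(u)=\sum_{j\ge0}\kappa_ju^j=\frac{1+u-u^2C(u^2)}{\Phi\bigl(4C(u^2)-4\bigr)}.
\label{kappa}
\end{equation}
The denominator lies in $1+4u^2\Z[[u]]$, so the $\kappa_j$ are integers. Fix an embedding of the algebraic numbers into an algebraic closure of $\mathbb Q_2$. Each $Y_l$ is a unit, so every series in $\Z[[u]]$ converges at $u=2/Y_l$. We claim that
\begin{equation}
\frac{(-1)^l}{\eta_l\Phi(Y_l)}=\frac12\,\kappa(2/Y_l).
\label{claim}
\end{equation}

Fix $l$, and write $\eta=\eta_l$, $Y=Y_l$, $u=2/Y$. Let $s=e^{\sqrt{-1}\,\theta_l}$ and $\beta=s-s^{-1}$. Then $\eta=s+s^{-1}$, $s^m=(-1)^l$ and $\beta^2=Y-4\neq0$. Define $\alpha$ by
\[
\alpha\beta=Y\bigl(1-2u^2C(u^2)\bigr).
\]
Since $(1-2u^2C(u^2))^2=1-4u^2$, we have $\alpha^2=Y+4$. Hence $\tau=(\alpha+\eta)/2$ satisfies $\tau+\tau^{-1}=\alpha$ and $\tau-\tau^{-1}=\eta$. For $\xi=\tau/s$ we find
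\[
\xi+\xi^{-1}=\frac{\eta(\alpha-\beta)}2,\qquad
(\xi+\xi^{-1})^2=\frac{Y(Y-\alpha\beta)}2=4C(u^2).
\]
Applying \eqref{binet} first to $\tau$ and then to $\xi$, we get
\[
\alpha\,\Phi(Y)=\tau^m+\tau^{-m}=(-1)^l(\xi^m+\xi^{-m})
=(-1)^l\,\frac{\eta(\alpha-\beta)}2\,\Phi\bigl(4C(u^2)-4\bigr).
\]
Because $\alpha^2-\beta^2=8$, we also have
\[
\frac{\alpha}{\alpha-\beta}=\frac{\alpha^2+\alpha\beta}8=\frac Y4\bigl(1+u-u^2C(u^2)\bigr).
\]
The last two displays prove \eqref{claim}.

Write $1/P(Y)=\sum_{e\ge0}\pi_eY^e$. The $\pi_e$ are integers, and $\pi_0=\pm1$. Expanding the partial fraction decomposition of $1/P$ at $\infty$ and at $0$ gives
\[
\sum_{l=1}^n\frac{Y_l^{e}}{P'(Y_l)}=0\quad(0\le e\le n-2),\qquad
\sum_{l=1}^n\frac{Y_l^{-e-1}}{P'(Y_l)}=-\pi_e\quad(e\ge0).
\]
Substitute \eqref{claim} into \eqref{nodes} and sum over $l$ first. As $t\le n-2$, the terms $\kappa_j$ with $j\le t$ drop out, and we are left with the $2$-adic expansion
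\begin{equation}
\mu_t=2^t\sum_{e\ge0}2^e\,\pi_e\,\kappa_{t+1+e}.
\label{expansion}
\end{equation}
So $\mu_t/2^t$ is a $2$-adic integer congruent to $\kappa_{t+1}$ modulo $2$. Finally, $C(u^2)\equiv C(u)^2\pmod2$ and $uC(u)^2=C(u)-1$. Hence \eqref{kappa} gives $\kappa(u)\equiv1+uC(u)\pmod2$, that is, $\kappa_{t+1}\equiv C_t$.
$\hfill\square$

\medskip
{\it Remark.} Cohn \cite{Cohn} proved that $\M(H^1)$ is a uniformly continuous function of $n$ in the $2$-adic metric. The numbers $\kappa_j$ and $(-1)^n\pi_e$ are integer-valued polynomials in $n$, so by \eqref{expansion} the same continuity holds for $\mu_t$ in the range $n\ge t+2$. Formula \eqref{formula} then extends Cohn's theorem to spiders: for fixed $k$, the odd part of $\M(\Sp_{n,k})$ is a $2$-adically uniformly continuous function of $n\ge2k$.

\section{Proof of Theorem \ref{step}}

This time we use Lemma \ref{cancel} in the opposite direction, passing from the square to its halves. Let $c_j=(j+1,j)$, so that $K(d_j,c_j)=1$. All matchings of $Q_n$ contribute to $\det K$ with the same sign. By Jacobi's theorem and the matrix determinant lemma (compare \cite{Ken}), the two numbers in the statement are
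\begin{equation}
\M(Q_n)\Bigl|\det_{i,j\in I}\bigl(g_i(c_j)\bigr)\Bigr|
\quad\text{and}\quad
\M(Q_n)\Bigl|\det_{i,j\in I}\bigl(\delta_{ij}-g_i(c_j)\bigr)\Bigr|.
\label{two}
\end{equation}

Fix $i\le n$, and let $H$ be as in Lemma \ref{cancel}. Since $\det K_H$ is odd, the values of $2g_i$ on $H$ have odd denominators. Let $f$ be their reduction modulo $2$, extended by zero to the white cells with $y=0$ or $x=m$. We solve $K_Hf=\delta_{d_i}$ along diagonals, in the spirit of the billiard paths of \cite{BL}.

Write $f[a,b]$ for the value at the cell with $x-y=a$ and $x+y=b$. Let $\omega_j=f[1,2j+1]$ be the value at $c_j$, so that $\omega_0=0$. At a black cell below the diagonal, the four neighboring values add up to zero. Take odd $a,b$ with $1\le a\le b\le 2m-a$, and add these equations over the black cells with $1<x-y<a$ and $a<x+y<b$. Only the four corner terms survive, and $f[a,a]=0$, so
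\[
f[a,b]=\omega_{(a-1)/2}+\omega_{(b-1)/2}.
\]
For $b=2m-a$ the left hand side vanishes. Hence $\omega_j=\omega_{2n-j}$ for $0\le j\le 2n$.

For $1\le j\le n$, the region $H$ contains exactly one of $d_j$ and $d_{m-j}$. By the symmetry just proved, in either case the equation at that cell reads $\omega_{j-1}+\omega_j=\delta_{ij}$. Therefore
\[
2g_i(c_j)\equiv\begin{cases}1,&j\ge i,\\0,&j<i,\end{cases}\pmod 2\qquad(1\le i,j\le n).
\]
After multiplication by $2$, both matrices in \eqref{two} are thus unitriangular modulo $2$. Each determinant has $2$-adic valuation $-|I|$, and $\M(Q_n)$ has valuation $n$.
$\hfill\square$

\section{Proof of Theorem \ref{blum}}

The graph $T_{4k}$ is not bipartite, so Theorem \ref{fact} does not apply. Instead we split its Pfaffian by means of the reflection (see \cite{Kup} for this general technique), and then work in one half.

Let $h=2k$. Place $T_{4k}$ so that its grid vertices are the points $(X,z)$ with $X\in\Z+\frac12$, $z\in\{0,\dots,h-1\}$ and $|X|\le z+\frac12$. Its other vertices, the {\it centers}, are then the points $(X,z-\frac12)$ with $X,z\in\Z$ and $|X|\le z<h$. Orient the horizontal edges to the right and the vertical edges downward. At each center, orient the edge to the northeastern corner outward and the other edges inward. Every bounded face is a triangle with an odd number of clockwise edges. By Kasteleyn's theorem \cite{Kas}, $\M(T_{4k})$ is the absolute value of the Pfaffian of the form
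\[
A(f,g)=\sum_{v\to v'}\bigl(f(v)g(v')-f(v')g(v)\bigr),
\]
computed in any $\Z$-basis of the integer functions on the vertices.

Call $f$ {\it admissible} if it is supported on the grid vertices and $A(\delta_c,f)=0$ for each center $c$. In terms of the four corners around $c$, the condition is
\begin{equation}
f(\mathrm{NE})=f(\mathrm{NW})+f(\mathrm{SE})+f(\mathrm{SW}),
\label{adm}
\end{equation}
with $f=0$ at missing corners. Assign to each center its northeastern corner if $X\ge1$, and its northwestern corner if $X\le0$. This is a bijection onto the grid vertices off the column $X=\frac12$. If we go through the rows upward, and through each row outward from this column, then \eqref{adm} determines the value at each assigned corner from earlier values. So the system \eqref{adm} is triangular with diagonal entries $\pm1$, and every integer function on the column has a unique admissible extension. For $0\le l<h$, let $f_l$ be the admissible function for which $f_l(\frac12,z)$ is $1$ if $z\ge l$ and $0$ otherwise.

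The $f_l$, together with the delta functions of the centers and of the assigned corners, form a $\Z$-basis. In this basis the centers pair nontrivially only with the assigned corners, through a matrix of determinant $\pm1$. Hence
\begin{equation}
\M(T_{4k})=\Bigl|\Pf_{0\le l,l'<h}\bigl(A(f_l,f_{l'})\bigr)\Bigr|.
\label{pf}
\end{equation}

For $f$ supported on the grid vertices, set $(\rho f)(X,z)=(-1)^zf(-X,z)$. Then $\rho$ preserves \eqref{adm}, and $A(\rho f,\rho g)=-A(f,g)$. The equations \eqref{adm} at the centers with $X=0$ give $f_l(-\frac12,z)=(-1)^{z+l}f_l(\frac12,z)$, so by uniqueness $\rho f_l=(-1)^lf_l$. It follows that $A(f_l,f_{l'})=0$ when $l$ and $l'$ have the same parity.

Now let $l$ be odd and $l'$ even. Let $B(f_l,f_{l'})$ be the contribution to $A(f_l,f_{l'})$ of the grid edges in the half plane $X>0$. The grid edges in the half plane $X<0$ contribute the same amount. The edges crossing the axis contribute
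\[
-2\sum_{z=\max(l,l')}^{h-1}(-1)^z,
\]
which is $2$ if $l>l'$ and $0$ otherwise, since $h$ is even. So \eqref{pf} becomes
\begin{equation}
\M(T_{4k})=2^k\Bigl|\det_{0\le a,b<k}\bigl(\chi(a\ge b)+B(f_{2a+1},f_{2b})\bigr)\Bigr|,
\label{det}
\end{equation}
where $\chi$ is $1$ if its argument holds and $0$ otherwise. It remains to show that $B(f_l,f_{l'})$ is even when $l$ and $l'$ have opposite parities.

Use the coordinate $x=X-\frac12$, so that the right half consists of the grid points with $0\le x\le z<h$, and let $R_l$ be the rectangle $0\le x\le l\le z<h$. Its indicator function agrees with $f_l$ on the column $x=0$. Its sum over the four corners of the cell with northeastern corner $(x,z)$, $x\ge1$, is odd only for $(x,z)=(l+1,l)$, and the center of that cell is not in the graph. So the indicator satisfies \eqref{adm} modulo $2$, and therefore agrees with $f_l$ modulo $2$ on the right half.

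Consequently $B(f_l,f_{l'})$ has the parity of the number of pairs $(v,v')\in R_l\times R_{l'}$ joined by a grid edge. For $l<l'$ there are $(h-l')(2l+1)$ horizontal pairs and $(l+1)(2h-2l'-1)$ vertical ones. The total is congruent to $h-l'+l+1$, which is even. The matrix in \eqref{det} is therefore unitriangular modulo $2$, and its determinant is odd.
$\hfill\square$

\medskip
For $k=2$ the matrix in \eqref{det} is $\left(\begin{smallmatrix}35&-38\\33&9\end{smallmatrix}\right)$, which gives $\M(T_8)=2^2\cdot1569$.

\end{document}
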